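\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Id}{\mathrm{Id}}

\title{Sufficient enlargements of almost minimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetric convex body $A$ in an $n$-dimensional normed space $X$ is a
\emph{sufficient enlargement} for $X$ if every Banach space containing $X$
admits a projection onto $X$ which maps its unit ball into $A$.

M.~I.~Ostrovskii proved that the sufficient enlargements of minimal volume for
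$l_2^n$ are cubes, and later that for every $X$ they are zonotopes generated by
totally unimodular matrices.

We obtain sharp stability versions of both results. If the volume of $A$ is at
most $1+\ep$ times the minimum and $\ep\le C^{-n}$, then $A$ is within
Banach--Mazur distance $1+C\ep^{1/n}$ of such a zonotope. Here $C$ is an absolute
constant, and in every dimension $n\ge2$ the estimate is optimal up to its value.
For $l_2^n$ and $\ep\le 1/C$ the distance to the cube is at most $1+Cn\ep$, and at
most $1+C\ep$ if $A$ is a zonoid. These two estimates are also of optimal order.
\end{abstract}

\maketitle

\section{Introduction}

All spaces are real, and $B(X)$ is the unit ball of $X$. The gauge and the support
function of a convex body $A$ are denoted by $\|\cdot\|_A$ and $h_A$, and $d$ is the
Banach--Mazur distance.

\smallskip\noindent\textbf{Convention.} A \emph{ball} is a compact convex set with
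nonempty interior which is symmetric about $0$. The letters $c,C$ stand for positive
absolute constants, which may change from line to line.

\begin{definition}
A ball $A$ in a finite dimensional normed space $X$ is a \emph{sufficient
enlargement} for $X$ if, whenever $X$ is isometrically embedded in a Banach space $Y$,
some projection $P:Y\to X$ satisfies $P(B(Y))\subset A$. The least volume of a
sufficient enlargement for $X$ is denoted by $V(X)$.
\end{definition}

\begin{definition}
A matrix is \emph{totally unimodular} if each of its minors is $0$ or $\pm1$. The class
$\T_n$ consists of the invertible linear images of the zonotopes
$\sum_j c_j[-\tau_j,\tau_j]\subset\R^n$, where $c_j>0$ and the $\tau_j$ are the columns
of a totally unimodular matrix of rank $n$.
\end{definition}

Sufficient enlargements go back to Gr\"unbaum \cite{Gr} and were defined by Ostrovskii
\cite{O96}. The volume $V(X)$ is always attained by a parallelepiped
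(\cite[Theorem 6]{O98}, based on \cite{GMP}), and for $l_2^n$ it is attained only by
circumscribed cubes \cite[Theorem 7]{O98}. The latter theorem has been extended in a
series of papers. Every sufficient enlargement of minimal volume belongs to $\T_n$;
this was proved in \cite{O03} for polyhedral spaces, in \cite{O04} for $n=2$, and in
\cite{O08} in general. The spaces having minimizers other than parallelepipeds are
characterized in \cite{O11}.

Two earlier results concern almost minimal volume. The Main Lemma of \cite{O08} says
that, for polyhedral $X$, a sufficient enlargement of volume at most $(1+\ep)V(X)$
contains one whose distance to $\T_n$ tends to $1$ as $\ep\to0$, with $n$ fixed. Its
proof works at the scale $\ep^\alpha$ with $\alpha<n^{-2}$ and does not follow the
dependence of the constants on $n$. Zonoids of even isotropic measures are particular
sufficient enlargements for $l_2^n$. For them B\"or\"oczky, Fodor and Hug
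\cite[Theorem 1.4]{BFH} proved a stability version of Ball's inequality \cite{Ba}: if
the volume is at most $(1+\ep)2^n$, then the measure is within Wasserstein distance
$n^{Cn^3}\ep^{1/3}$ of the measure of a cube.

Our purpose is to find the true order of stability. Let $\Omega_n(\ep)$ be the supremum
of $\inf_{T\in\T_n}d(A,T)-1$ over all $n$-dimensional spaces $X$ and all sufficient
enlargements $A$ for $X$ with $\vol A\le(1+\ep)V(X)$. In \S2 we prove that
\[
c\,\ep^{1/n}\le\min\{\Omega_n(\ep),1\}\le C\,\ep^{1/n}\qquad(n\ge2,\ 0<\ep\le1)
\]
(Theorems \ref{main} and \ref{sharp}). We also show that the rate is linear for each
space whose minimizers are all parallelepipeds (Theorem \ref{linear}). In \S3 we
strengthen Theorem 7 of \cite{O98} to estimates of optimal order in both $\ep$ and $n$
(Theorem \ref{euclid}). For convex geometry we refer to \cite{Sch}.

\smallskip\noindent\textbf{Preliminaries.} We identify $X$ and $X^*$ with $\R^n$, paired
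by the scalar product, in such a way that
\begin{equation}\label{norm}
\max\{|\det(f_1,\dots,f_n)|:\ f_i\in B(X^*)\}=1 .
\end{equation}
For $l_2^n$ the standard identification has this property. Given vectors
$y_1,\dots,y_N$ and an $n$-element set $I$ of indices, $\det y_I$ is the determinant of
$(y_j)_{j\in I}$. The zonotope $Z=\sum_j[-y_j,y_j]$ has volume $2^n\sum_I|\det y_I|$. A
finite family of pairs $(y_j,f_j)\in X\times B(X^*)$ will be called a
\emph{decomposition} if $x=\sum_jf_j(x)y_j$ for all $x\in X$.

The first two propositions are known in substance \cite{O98,O03,O08}. In particular,
the comparison of the minors of $(y_j)$ with those of $(f_j)$ is Ostrovskii's idea.

\begin{proposition}\label{dec}
The zonotope $\sum_j[-y_j,y_j]$ of a decomposition is a sufficient enlargement.
Conversely, if $A$ is a sufficient enlargement and $\gamma>0$, then $(1+\gamma)A$
contains the zonotope of a decomposition.
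\end{proposition}

\begin{proof}
For the first assertion extend the $f_j$ to $Y$ by the Hahn--Banach theorem. For the
second, embed $X$ in the space of bounded functions on $B(X^*)$, and let $P$ be a
projection mapping the unit ball of this space into $A$. Split $B(X^*)$ into finitely
many sets $E_j$ of small diameter, choose $f_j\in E_j$, and put $y_j=P1_{E_j}$. Then
$\sum_j[-y_j,y_j]\subset A$, and the operator $Mx=\sum_jf_j(x)y_j$ is as close to the
identity as we wish. The pairs $(M^{-1}y_j,f_j)$ form the required decomposition.
\end{proof}

\begin{proposition}\label{CB}
Let $y_j\in X$, $f_j\in B(X^*)$ and $m=\sum_I\det y_I\det f_I>0$. Then some linear image
of $\sum_j[-y_j,y_j]$ is a sufficient enlargement of volume
$2^nm^{-1}\sum_I|\det y_I|$. For a decomposition $m=1$. Furthermore, $V(X)=2^n$.
\end{proposition}

\begin{proof}
By the Cauchy--Binet formula $m=\det M$, with $M$ as above, and $(M^{-1}y_j,f_j)$ is a
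decomposition. Since $|\det f_I|\le1$, the zonotope of any decomposition has volume at
least $2^n$. Equality holds if $f_1,\dots,f_n$ attain the maximum in \eqref{norm} and
$(y_j)$ is the dual basis. Now use Proposition \ref{dec}.
\end{proof}

We also need three elementary estimates.

\begin{proposition}\label{elem}
\textup{(a)} Let $Z\subset A$ be balls with $\vol A\le(1+\ep)\vol Z$. If
$\ep\le2^{-n}$, then $A\subset(1+4\ep^{1/n})Z$. If $Z$ is a parallelepiped, then
$A\subset(1+n\ep)Z$.

\textup{(b)} If $Z=\sum_j[-y_j,y_j]$ is a ball and $\sum_j\|y_j-y_j'\|_Z\le\delta<1$,
then $(1-\delta)Z\subset\sum_j[-y'_j,y'_j]\subset(1+\delta)Z$.

\textup{(c)} If all minors of a square matrix $G$ lie in $[-1,1]$ and
$\sum_{i,j}|G'_{ij}-G_{ij}|\le E$, then $|\det G'-\det G|\le\exp(E)-1$.
\end{proposition}

\begin{proof}
(a) Let $p\in A$, $\|p\|_Z=1+t>1$, and $\lambda=t/(2+t)$. The set
$\lambda Z+(1-\lambda)p\subset A$ misses the interior of $Z$, so $\lambda^n\le\ep$. If
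$Z$ is a parallelepiped, then $A$ contains two pyramids with apexes $\pm p$ built on
opposite facets of $Z$, of total volume $(t/n)\vol Z$.
(b) Compare the support functions.
(c) Expanding by rows gives the bound $\prod_i(1+\sum_j|G'_{ij}-G_{ij}|)-1$.
\end{proof}

\section{Sufficient enlargements whose volume is close to the minimum}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $A$ be a sufficient
enlargement for an $n$-dimensional normed space $X$, and let $\vol A\le(1+\ep)V(X)$,
where $0<\ep\le C^{-n}$. Then there is $T\in\T_n$ such that
\[
T\subset A\subset(1+C\ep^{1/n})\,T .
\]
\end{theorem}

The proof takes four lemmas. The first one turns the problem into a question about two
matrices, and the last one answers that question. Since we shall extract an $n$-th root,
we can afford to lose factors $C^n$, but not factors such as $n!$.

For an $n\times N$ matrix $a$, we write $a_{RJ}$ for the submatrix with rows $R$ and
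columns $J$. Sums over $R,J$ run over all nonempty sets with $|R|=|J|$. Put
$K=3\cdot6^n$.

\begin{lemma}\label{basis}
Let $Z$ be the zonotope of a decomposition $(y_j,f_j)_{j\le N}$, and let
$\vol Z\le(1+\ep)2^n$, where $0<\ep<1/K$. Then there are bases $v_1,\dots,v_n\in Z$ and
$g_1,\dots,g_n\in B(X^*)$, with $\theta:=|\det(g_1,\dots,g_n)|\ge1-K\ep$, such that the
matrices $a,b$ defined by $y_j=\sum_ia_{ij}v_i$ and $f_j=\sum_ib_{ij}g_i$ satisfy
$\theta|\det b_{RJ}|\le1$ and
\begin{gather}
\sum_j\max_i|a_{ij}|\le2n,\qquad \sum_{R,J}|\det a_{RJ}|\le K,\label{b1}\\
\sum_{R,J}\bigl(|\det a_{RJ}|-\theta\det a_{RJ}\det b_{RJ}\bigr)\le K\ep.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that all $y_j\ne0$. Put $w_j=\|y_j\|_Z$ and $v_j=y_j/w_j$. Let $S_j$ be
the $(n-1)$-dimensional volume of the orthogonal projection of $Z$ along $y_j$. The
longest chord of $Z$ parallel to $y_j$ has length $2|v_j|$. Therefore
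\[
w_j\vol Z\le2|y_j|S_j=2^n\sum_{I\ni j}|\det y_I|,
\]
and summation gives $\sum_jw_j\le n$.

Consider the polynomial
\[
W(t)=\sum_LW_L\prod_{j\in L}t_j,\qquad
W_L=|\det y_L|+\ep^{-1}\bigl(|\det y_L|-\det y_L\det f_L\bigr),
\]
where $L$ runs over the $n$-element sets of indices. Its coefficients are nonnegative,
and $W(1,\dots,1)\le3$ by Proposition \ref{CB}. For an $n$-element set $I$ let
$t^I\in\R^N$ have coordinates $1+1/w_j$ for $j\in I$ and $1$ otherwise, and put
$w_I=\prod_{j\in I}w_j$. Then $\sum_Iw_I|\det v_I|\ge1$. On the other hand, extending
the sum over $I$ to sets of all sizes, we get
\[
\sum_Iw_IW(t^I)\le\sum_LW_L\prod_{j\in L}(2+w_j)\prod_{j\notin L}(1+w_j)
\le3\cdot2^n\exp(n)\le K .
\]
Choose $I$ which maximizes $|\det v_I|/W(t^I)$. The maximum is at least $1/K$. We may
assume that $I=\{1,\dots,n\}$, and we put $g_i=f_i$ for $i\le n$.

Let $\beta_j=\partial_jW(t^I)/W(t^I)$. Euler's identity gives $\sum_j\beta_j\le n$.
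Replace $i\in I$ by $j\notin I$. This multiplies $|\det v_I|$ by $|a_{ij}|/w_j$. Since
$W$ is nondecreasing and affine in each variable, it multiplies $W(t^I)$ by at most
$1+\beta_j/w_j$. By maximality $|a_{ij}|\le w_j+\beta_j$. This is also true for $j\in I$,
and the first inequality in \eqref{b1} follows.

Now expand the factors $1+1/w_j$ in $W(t^I)$. We obtain the sum of the expressions $W_L$
formed for all families which consist of the pairs $(v_i,g_i)$, $i\in I\setminus R$, and
the pairs $(y_j,f_j)$, $j\in J$, where $|R|=|J|$. (A family with a repeated index
contributes $0$.) This sum is at most $K|\det v_I|$. The term $R=J=\emptyset$ shows that
$\operatorname{sign}(\det v_I)\det g_I\ge1-K\ep>0$. So $(g_i)$ is a basis, and the left
side equals $\theta$. The two determinants of a general family are
$\pm\det v_I\det a_{RJ}$ and $\pm\det g_I\det b_{RJ}$, with the same sign. This gives the
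remaining assertions.
\end{proof}

The next lemma is a variant of the ball growing argument for graphs (cf.\ \cite{LR}).

\begin{lemma}\label{graph}
Let $\omega_e\ge0$ be weights on the edges of the complete graph on $n$ vertices, and
let $\delta>0$. The vertices can be partitioned, and a spanning tree can be chosen on
each part, so that the edges joining different parts have total weight at most $\delta$,
and each path $P$ in one of the trees satisfies
\[
\prod_{e\in P}\min\{\omega_e/\delta,1\}\ge\exp(-8n).
\]
\end{lemma}

\begin{proof}
Give the edge $e$ the length $\max\{\log(\delta/\omega_e),0\}\in[0,\infty]$. Fix a root,
and number the vertices at finite distance from it so that their distances are
$0=r_1\le r_2\le\dots$. For $x\ge0$ put $S_x=\{u:r_u\le x\}$ and
\[
F(x)=\sum_{r_u\le x}\frac nu\exp(r_u-x),\qquad G(x)=\sum_{x<r_v<\infty}\exp(x-r_v).
\]
If $u\in S_x$ and $v\notin S_x$, then $\omega_{uv}\le\delta\exp(r_u-r_v)$ and
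$u\le|S_x|$. Hence the edges leaving $S_x$ have total weight at most
$\delta F(x)G(x)|S_x|/n$. We have
\[
\int_0^\infty\min\{F,1\}\le\sum_{u=1}^n\Bigl(1+\log\frac nu\Bigr)\le2n,\qquad
\int_0^\infty G\le n .
\]
So $F(x)<1$ and $G(x)<1$ for some $x\le4n$. Take this $S_x$, with a tree of shortest
paths from the root, as the first part. Its paths have length at most $8n$. Delete $S_x$
and repeat, keeping the same value of $n$ in the formulas. The total weight of the cut
edges is at most $\sum\delta|S_x|/n=\delta$.
\end{proof}

In the following lemma the columns of an $m\times m$ matrix $\varphi$ are labelled
$1,3,\dots,2m-1$ and its rows are labelled $2,4,\dots,2m$. If $p<q$ and $q-p$ is odd,
then $\varphi(p,q)$ is the entry determined by these two labels. A set
$H=\{p_1<\dots<p_{2k}\}$ of labels is \emph{alternating} if all $p_{s+1}-p_s$ are odd. It
determines a $k\times k$ submatrix $\varphi_H$. The use of shortest paths below, and of
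rescaling along a tree in Lemma \ref{matrix}, comes from the classical theory of totally
unimodular matrices (cf.\ \cite{Ge,Ox}).

\begin{lemma}\label{path}
Let $\varphi,\psi$ be $m\times m$ matrices such that $|\varphi(p,p+1)|=1$ for all $p$,
and all minors of $\psi$ lie in $[-1,1]$. Let $0\le\sigma\le36^{-m}$, and suppose that
\begin{equation}\label{alt}
|\det\varphi_H|-\det\varphi_H\det\psi_H\le\sigma
\end{equation}
for every alternating $H$. Then there are $u(p,q)\in\{0,\pm1\}$ such that both
$\varphi(p,q)$ and $\psi(p,q)$ are within $6^{q-p}\sigma$ of $u(p,q)$.
\end{lemma}

\begin{proof}
We use induction on $\ell=q-p$. For $\ell=1$ take $u(p,q)=\varphi(p,q)$ and apply
\eqref{alt} to $\{p,q\}$. Let $\ell\ge3$. The error bounds for all the other entries
with labels in $[p,q]$ add up to
\[
E\le\sum_{h\ge1}(2h+1)6^{\ell-2h}\sigma\le4\cdot6^{\ell-2}\sigma\le1/54 .
\]
Let $H=\{p=p_1<\dots<p_{2k}=q\}$ be a smallest alternating set with $k\ge2$ and
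$u(p_s,p_{s+1})\ne0$ for all $s$. Such sets exist, since the whole interval is one. By
minimality, $u$ vanishes at all other positions of $H$, apart from $(p,q)$, where it is
not yet defined.

Put $0$ in that position. The support of the resulting matrix $u_H$ is a path. Hence
$u_H$ is totally unimodular, and both its determinant and the cofactor of $(p,q)$ are
$\pm1$. A determinant is an affine function of the entry $(p,q)$. Apply Proposition
\ref{elem}(c) to the two coefficients of this function. We find signs $\alpha,\beta$ such
that the numbers
\[
x=\alpha\varphi(p,q),\quad z=\alpha\psi(p,q),\quad
\xi=\beta\det\varphi_H,\quad\zeta=\beta\det\psi_H
\]
satisfy
\[
|\xi-(1-x)|\le2E(1+|x|),\qquad|\zeta-(1-z)|\le4E .
\]
By hypothesis $|z|\le1$, $|\zeta|\le1$, $|x|-xz\le\sigma$ and $|\xi|-\xi\zeta\le\sigma$.

Suppose that $x\ge1/2$. Then $|1-z|\le2\sigma$, so $|\zeta|\le2\sigma+4E\le1/2$, and so
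$|\xi|\le2\sigma$. Thus $|1-x|\le2\sigma+2E(2+|1-x|)$, which gives
$|1-x|\le4\sigma+8E$. We put $u(p,q)=\alpha$.

Suppose that $x<1/2$. Then $\xi\ge1/4$, so $|1-\zeta|\le4\sigma$. Thus
$|z|\le4\sigma+4E\le1/2$, which gives $|x|\le2\sigma$. We put $u(p,q)=0$.

In both cases the errors are at most $4\sigma+8E\le6^\ell\sigma$.
\end{proof}

Given two matrices $a,b$ of the same size, we call
$|\det a_{RJ}|-\det a_{RJ}\det b_{RJ}$ the \emph{defect} of the minor $(R,J)$ and denote
it by $D(R,J)$. It is nonnegative if the minors of $b$ lie in $[-1,1]$.

\begin{lemma}\label{matrix}
There is an absolute constant $c_0>0$ with the following property. Let $0<\delta\le1$,
and let $a,b$ be $n\times N$ matrices such that all minors of $b$ lie in $[-1,1]$ and
\[
\sum_j\max_i|a_{ij}|\le2n,\qquad D:=\sum_{R,J}D(R,J)\le(c_0\delta)^n .
\]
Then there are a totally unimodular matrix $(u_{ij})$ and positive numbers
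$\mu_i,\lambda_j$ such that $\sum_{i,j}|a_{ij}-\mu_i\lambda_ju_{ij}|\le3\delta$.
\end{lemma}

\begin{proof}
We may assume that $M_j:=\max_i|a_{ij}|>0$ for all $j$. Let $\rho(j)$ be a row in which
this maximum is attained.

\emph{Step 1. Splitting the rows.} For $i\ne k$ put
\[
\omega(k\to i)=\sum_{j:\,\rho(j)=k}|a_{ij}|,\qquad
\omega_{ik}=\max\{\omega(k\to i),\omega(i\to k)\},
\]
and apply Lemma \ref{graph}. Call a position $(i,j)$ \emph{inner} if $i$ and $\rho(j)$
lie in the same part. The sum of $|a_{ij}|$ over the other positions is at most
$2\delta$, and we put $u_{ij}=0$ there.

\emph{Step 2. Representing the edges by columns.} Let $e=\{i,k\}$ be an edge of one of
the trees, with $\omega_e=\omega(k\to i)$. Put $\eta_e=\min\{\omega_e,\delta\}>0$.
Independently for different edges, choose a random column $j(e)$ among those with
$\rho(j)=k$, taking $j$ with probability $|a_{ij}|/\omega_e$. Put
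$\tau_e=\eta_e/|a_{i,j(e)}|$. Define a new column of the pair $a,b$, called the
\emph{link} $e$, by
\[
a_{re}=\tau_ea_{r,j(e)},\qquad b_{re}=b_{r,j(e)}\qquad(1\le r\le n).
\]
Then $|a_{ie}|=\eta_e$ and $M_e:=|a_{ke}|=\tau_eM_{j(e)}\ge\eta_e$. The expectation of
$\tau_e1_{\{j(e)=j\}}$ is at most $1$ if $\rho(j)=k$, and is $0$ otherwise.

Let $P$ be a path, possibly empty, in one of the trees. At most two of its edges contain
a given row. Hence $X_j=\sum_{e\in P}\tau_e1_{\{j(e)=j\}}$ has expectation at most $2$.
Let $D_P$ be the sum of all defects after the links of $P$ are adjoined to $a,b$. A
defect is positively homogeneous in each column of $a$, and it vanishes if two of its
columns come from the same $j$. Therefore
\[
D_P=\sum_{R,J}D(R,J)\prod_{j\in J}(1+X_j).
\]
When the product is expanded, the terms containing one edge twice vanish, and the other
terms are products of independent factors. So $\mathbb ED_P\le3^nD$. Also
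\[
\mathbb E\prod_{e\in P}(1+M_e)\le\exp\Bigl(\sum_jM_j\,\mathbb EX_j\Bigr)\le\exp(4n).
\]
There are at most $n^2$ paths. By Markov's inequality we can fix the links so that
\begin{equation}\label{links}
D^*:=\max_PD_P\le C^nD,\qquad\max_P\prod_{e\in P}(1+M_e)\le C^n .
\end{equation}
Let $D_j$ be the sum, over all $P$, of those defects in $D_P$ which use the original
column $j$. Then $\sum_jD_j\le n^3D^*$.

\emph{Step 3. Rescaling.} Since the edges form a forest, there are $\mu_i>0$ such that
$|a_{ie}|/\mu_i=|a_{ke}|/\mu_k$ for every tree edge $e=\{i,k\}$. Denote this common value
by $\lambda_e$, and put $\lambda_j=M_j/\mu_{\rho(j)}$.

Fix an inner position $(i,j)$. Let $P$ be the path $\rho(j)=r_1,r_2,\dots,r_m=i$, with
edges $e_s=\{r_{s-1},r_s\}$. Give the labels $1,2,\dots,2m$ to
\[
j,\ r_1,\ e_2,\ r_2,\ \dots,\ e_m,\ r_m .
\]
On these rows and columns consider the matrices $\varphi=(a_{rl}/(\mu_r\lambda_l))$ and
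$\psi=(b_{rl})$. Then $|\varphi(p,p+1)|=1$, and all minors of $\psi$ lie in $[-1,1]$. Let
$\pi_p$ be the number $\mu_r$ or $\lambda_l$ which belongs to the label $p$. The left side
of \eqref{alt} is the corresponding defect of $a,b$ divided by
$\pi_H=\prod_{p\in H}\pi_p$. We estimate $\pi_H$ from below.

Put $\alpha_p=\pi_p\pi_{p+1}$. Then $\alpha_1=M_j$, and $\alpha_{2s-2},\alpha_{2s-1}$ are
the numbers $\eta_{e_s},M_{e_s}$ in some order. If $q-p$ is odd and positive, then
\[
\pi_p\pi_q=\frac{\alpha_p\alpha_{p+2}\cdots\alpha_{q-1}}
{\alpha_{p+1}\alpha_{p+3}\cdots\alpha_{q-2}} .
\]
Multiply these identities over the pairs $(p_1,p_2),(p_3,p_4),\dots$ of an alternating
set $H$. No index occurs twice. All indices in the numerator have the parity of $p_1$, and
those in the denominator have the other parity. So each link contributes at most one
factor to the numerator and at most one to the denominator. The factor $\alpha_1$ occurs
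exactly when $1\in H$, and then in the numerator. As $\eta_e\le1$, Lemma \ref{graph} and
\eqref{links} give
\[
\prod_{e\in P}\frac{\eta_e}{1+M_e}\ge C^{-n}\delta^{n-1}=:\kappa,\qquad
\pi_H\ge\begin{cases}\kappa,&1\notin H,\\ \kappa M_j,&1\in H.\end{cases}
\]
We may assume that $\kappa\le1$. Thus \eqref{alt} holds with $\sigma=36^{-n}s_j$, where
\[
s_j=36^n\kappa^{-1}(D^*+D_j/M_j).
\]
These numbers do not depend on $i$, and
\begin{equation}\label{sum}
\sum_jM_js_j\le C^nD/\delta^{n-1}.
\end{equation}

\emph{Step 4. Rounding.} Call $j$ \emph{regular} if $s_j\le n^{-2}$. For the other
columns put $u_{ij}=0$. If $j$ is regular and $(i,j)$ is inner, then Lemma \ref{path},
applied to the entry $(1,2m)$, gives $u_{ij}\in\{0,\pm1\}$ with
\begin{equation}\label{round}
|b_{ij}-u_{ij}|\le s_j/6,\qquad|a_{ij}/(\mu_i\lambda_j)-u_{ij}|\le s_j/6 .
\end{equation}
Up to permutations and zero columns, $(u_{ij})$ is block diagonal. Each block is formed
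by the rows of one part and the regular columns $j$ with $\rho(j)$ in that part. By
\eqref{round} and Proposition \ref{elem}(c), a minor of a block differs from the
corresponding minor of $b$ by at most $\exp(1/6)-1<1$. Being an integer, it is $0$ or
$\pm1$. So $(u_{ij})$ is totally unimodular.

It remains to bound the error $|a_{ij}-\mu_i\lambda_ju_{ij}|$ at an inner position. If
$j$ is not regular, it is at most $M_j\le n^2M_js_j$. If $j$ is regular and
$u_{ij}\ne0$, then \eqref{round} gives $\mu_i\lambda_j\le\frac65M_j$, and the error is at
most $M_js_j/5$. If $j$ is regular and $u_{ij}=0$, then $|b_{ij}|\le1/6$, so
$|a_{ij}|\le\frac65D(\{i\},\{j\})\le\frac65D_j\le M_js_j$. By \eqref{sum}, the errors at
the inner positions add up to at most $n^3C^n(c_0\delta)^n/\delta^{n-1}$. This is at most
$\delta$ if $c_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conclusion is invariant under dilations of $A$. So, dilating $A$ slightly and
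doubling $\ep$, we may assume by Proposition \ref{dec} that $A$ contains the zonotope $Z$
of a decomposition. Then $2^n\le\vol Z\le\vol A\le(1+\ep)2^n$. Apply Lemma \ref{basis}.

The minors of $\theta b$ lie in $[-1,1]$. For a minor of order $k$, the defect of the
pair $a,\theta b$ exceeds the corresponding term of \eqref{b2} by at most
$(1-\theta^{k-1})|\det a_{RJ}|\le nK\ep|\det a_{RJ}|$. Hence the sum of the defects is at
most $(K+nK^2)\ep\le C^n\ep$. So Lemma \ref{matrix} applies to $a,\theta b$ with
$\delta=C_1\ep^{1/n}$, where $C_1$ is an absolute constant. If the constant of the
theorem is large enough, then $\delta\le1/6$.

Put $y_j'=\lambda_j\sum_iu_{ij}\mu_iv_i$ and $Z'=\sum_j[-y_j',y_j']$. Since $v_i\in Z$,
we have $\sum_j\|y_j-y_j'\|_Z\le3\delta$. Therefore
$(1-3\delta)Z\subset Z'\subset(1+3\delta)Z$. In particular $Z'$ is $n$-dimensional, and
so $Z'\in\T_n$. By Proposition \ref{elem}(a), $A\subset(1+4\ep^{1/n})Z$. It remains to
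take $T=Z'/(1+3\delta)$.
\end{proof}

The next result shows that Theorem \ref{main} cannot be improved in any dimension, even
for zonotopes. The example comes from the wheel and whirl matroids \cite{Ox}, which
differ in a single basis.

\begin{theorem}\label{sharp}
For every $n\ge2$ and $0<\ep\le1$ there are an $n$-dimensional space $X$ and a zonotope
$A$ which is a sufficient enlargement for $X$, such that $\vol A\le(1+\ep)V(X)$ and
$d(A,T)\ge1+\ep^{1/n}/168$ for all $T\in\T_n$.
\end{theorem}

\begin{proof}
Let $\eta=\ep^{1/n}/2$, let $(e_i)$ be the unit vector basis, and read $e_{n+1}$ as
$e_1$. For $i\le n$ put
\[
y_i=f_i=e_i,\qquad y_{n+i}=\eta(e_{i+1}-2e_i),\qquad f_{n+i}=e_{i+1}-e_i .
\]
Let $X$ be $\R^n$ with the norm $\max_j|f_j(x)|$. The $f_j$ form a totally unimodular
matrix, so \eqref{norm} holds. The matrices $(y_{n+i})$ and $(f_{n+i})$ have the same
sign pattern, and their support is a cycle of length $2n$. So each of their proper minors
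has at most one nonzero term. Consequently $\det y_I\det f_I=|\det y_I|$, except for
$I=\{n+1,\dots,2n\}$, where $\det f_I=0$ and $|\det y_I|=\eta^n(2^n-1)\le\ep$. In
Proposition \ref{CB} we have $m\ge1$. Thus a linear image $A$ of $Z=\sum_j[-y_j,y_j]$ is
a sufficient enlargement of volume at most $(1+\ep)2^n$.

Suppose that $Z\subset T\subset(1+\delta)Z$, where $T\in\T_n$ and $0<\delta<\eta/84$.
Then $h\le h_T\le(1+\delta)h$, where
\[
h(x)=h_Z(x)=\sum_k|x_k|+\eta\sum_k|x_{k+1}-2x_k|\le\tfrac52\|x\|_1 .
\]
Write $h_T=\sum_jc_j|\tau_j(\cdot)|$, where the functionals $\tau_j$ form a totally
unimodular matrix in some basis. An extreme point of $\{h_T\le1\}$ is normal to a facet
of $T$, so it is annihilated by $n-1$ independent functionals $\tau_j$. By Cramer's rule
it has a positive multiple on which every $\tau_j$ takes a value in $\{0,\pm1\}$.

Fix $i$. By the Hahn--Banach theorem there is a linear functional $p$ such that
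$p(e_i)=h(e_i)$ and $p(x)\le h(x)-\sum_{k\ne i}|x_k|$ for all $x$. Let $x$ be an extreme
point of $\{h_T\le1\}$ at which $p$ is maximal. Then $p(x)\ge1-\delta$ and $h(x)\le1$.
Hence $\sum_{k\ne i}|x_k|\le\delta$ and $x_i\ge\frac25(1-\frac72\delta)\ge\frac13$. We
have thus found vectors
\[
z_i=s_i(e_i+r_i),\qquad s_i>0,\quad\|r_i\|_1\le3\delta,\quad\tau_j(z_i)\in\{0,\pm1\}
\text{ for all }j .
\]
For $1\le t\le3$ consider
\[
\chi(t)=h_T(z_i/s_i+tz_{i+1}/s_{i+1}),\qquad\chi_0(t)=h(e_i+te_{i+1}).
\]
The function $\chi$ is piecewise affine, and its only possible break is at
$t=s_{i+1}/s_i$. The function $\chi_0$ is the sum of $\eta|t-2|$ and an affine function.
Since $\chi_0\le10$ and $h(r_i+tr_{i+1})\le30\delta$, we have $|\chi-\chi_0|\le42\delta$.
Therefore
\[
\chi(1)-2\chi(2)+\chi(3)\ge2\eta-168\delta>0 .
\]
So $\chi$ has a break in $(1,3)$, and $s_{i+1}>s_i$. This cannot hold for all $i$ around
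the cycle.
\end{proof}

\begin{remark}
The class $\T_n$ is closed in the set of balls \cite[Lemma 1]{O08}. Hence, on letting
$\ep\to0$ in Theorem \ref{main}, we recover the description of the minimizers given in
\cite{O08}.
\end{remark}

\begin{remark}
The restriction on $\ep$ in Theorem \ref{main} cannot be relaxed to $\ep\le1$. Let
$k=\lfloor\sqrt n/2\rfloor\ge1$, and let $A=\conv([-1,1]^n\cup kB(l_1^k))$, with $l_1^k$
in the first $k$ coordinates. This is a sufficient enlargement for $l_\infty^n$. Its
section over a point $x''\in\R^{n-k}$ lies in $[-1,1]^k+k(1-\|x''\|_\infty)B(l_1^k)$.
Integration gives $\vol A\le2^n(1+k/(n-k))^k\le2\cdot2^n$. But $A$ projects onto
$kB(l_1^k)$, whose distance from zonoids is at least $c\sqrt k$ by Khintchine's
inequality. So $\Omega_n(1)\to\infty$. We do not determine how fast $\Omega_n(\ep)$ grows
once it exceeds $1$.
\end{remark}

For an individual space the rate may be much better. By \cite[Theorem 4]{O08}, the next
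theorem applies to every space without a two-dimensional subspace whose ball is an
affinely regular hexagon. In particular it applies to all smooth spaces and to all
strictly convex spaces.

\begin{theorem}\label{linear}
Suppose that each sufficient enlargement of minimal volume for $X$ is a parallelepiped.
Then there is a constant $C_X$ such that $d(A,[-1,1]^n)\le1+C_X\ep$ for every $\ep>0$ and
every sufficient enlargement $A$ with $\vol A\le(1+\ep)V(X)$.
\end{theorem}

\begin{proof}
We claim that there is $\kappa\in(0,1)$ with the following property: if
$g_1,\dots,g_n\in B(X^*)$, $\theta=|\det(g_1,\dots,g_n)|\ge1-\kappa$ and
$f=\sum_ib_ig_i\in B(X^*)$, then $\theta|b_i|>1-\kappa$ for at most one $i$.

Otherwise, by compactness and after changing signs and order, we find such functionals
with $\theta=1$ and $b_1=b_2=1$. Let $(x_i)$ be dual to $(g_i)$. Apply Proposition
\ref{CB} to the pairs $(x_i,g_i)$ and $(x_1+x_2,f)$. Here $m=\sum_I|\det y_I|=3$. We
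obtain, as in \cite{O11}, a minimizer which is the product of a hexagon and a
parallelepiped. This contradiction proves the claim.

Since $d(A,[-1,1]^n)\le n$ in any case, we may assume that $\ep$ is small. Pass to
$Z\subset A$ as in the proof of Theorem \ref{main}, and apply Lemma \ref{basis}. By the
claim and the terms of \eqref{b2} with $|R|=1$, we can leave at most one nonzero entry in
each column of $a$ by deleting entries whose absolute values add up to at most
$K\ep/\kappa$. The zonotope which results is a parallelepiped. Now use parts (b) and (a)
of Proposition \ref{elem}.
\end{proof}

\section{The case of euclidean spaces}

For $l_2^n$ no exponential loss in the dimension occurs, and the approximating
parallelepiped is close to a circumscribed cube. Recall that $V(l_2^n)=2^n$. A
\emph{zonoid} is a limit of zonotopes. By Proposition \ref{dec}, every sufficient
enlargement which is minimal with respect to inclusion is a zonoid.

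\begin{theorem}\label{euclid}
There are absolute constants $c,C>0$ with the following property. Let $A$ be a sufficient
enlargement for $l_2^n$ with $\vol A\le(1+\ep)2^n$, where $0<\ep\le c$. Then there is an
operator $L$, within Hilbert--Schmidt distance $C\sqrt\ep$ of an orthogonal operator, such
that $Q=L([-1,1]^n)$ satisfies
\[
Q\subset A\subset(1+Cn\ep)Q .
\]
If $A$ is a zonoid, then $L$ can be chosen so that $Q\subset A\subset(1+C\ep)Q$.
\end{theorem}

Letting $\ep\to0$ we get Theorem 7 of \cite{O98}. We begin with a lemma which converts
volume into inclusion with no dependence on the dimension.

\begin{lemma}\label{group}
Let $Z=\sum_j[-y_j,y_j]\subset\R^n$. Let $N_1,\dots,N_n$ be disjoint sets of indices such
that the vectors $q_i=\sum_{j\in N_i}y_j$ are independent, and let
$Q=\sum_i[-q_i,q_i]$. Then $Q\subset Z\subset(2\vol Z/\vol Q-1)Q$.
\end{lemma}

\begin{proof}
The first inclusion is clear. We may assume that $(q_i)$ is the unit vector basis. Let
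$a_{ij}$ be the coordinates of $y_j$, and fix $k$. We estimate
$\vol Z/\vol Q=\sum_I|\det y_I|$ from below by disjoint groups of terms, using
multilinearity and the triangle inequality.

Let $j\notin\bigcup_{l\ne k}N_l$. The sets $I$ consisting of $j$ and one element of each
$N_l$, $l\ne k$, contribute at least $|a_{kj}|$. Next let $i\ne k$. The sets consisting of
two elements of $N_i$ and one element of each $N_l$, $l\ne i,k$, contribute at least
\[
\frac12\sum_{j,j'\in N_i}|a_{ij'}a_{kj}-a_{ij}a_{kj'}|\ge\frac12\sum_{j\in N_i}|a_{kj}|,
\]
because $\sum_{j'\in N_i}a_{ij'}=1$ and $\sum_{j'\in N_i}a_{kj'}=0$. Finally
$\sum_{j\in N_k}|a_{kj}|\ge1$. Altogether
$\vol Z/\vol Q\ge\frac12+\frac12\sum_j|a_{kj}|$, and the last sum is the largest $k$-th
coordinate of a point of $Z$.
\end{proof}

\begin{lemma}\label{iso}
Let $u_j$ be unit vectors and $w_j>0$, with $\sum_jw_ju_j\otimes u_j=\Id$. Suppose that
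$Z_0=\sum_jw_j[-u_j,u_j]$ has volume at most $(1+\ep)2^n$, where $0<\ep\le c$. Then there
is an operator $q$, within Hilbert--Schmidt distance $C\ep$ of an orthogonal operator,
such that $Q_0=q([-1,1]^n)$ satisfies $Q_0\subset Z_0\subset(1+C\ep)Q_0$.
\end{lemma}

\begin{proof}
Let $\alpha_{jk}\in[0,\pi/2]$ be the angle between the lines spanned by $u_j$ and $u_k$.
We have $\sum_kw_k=n$ and $\sum_kw_k\cos^2\alpha_{jk}=1$. Put
\[
E_j=\sum_kw_k\sin^2\alpha_{jk}\cos^2\alpha_{jk}.
\]

\emph{Step 1.} The numbers $p_I=(\det u_I)^2\prod_{j\in I}w_j$ form the determinantal
probability measure of the orthogonal projection with matrix
$(\sqrt{w_jw_k}\langle u_j,u_k\rangle)$. This means that the probability of containing a
given set is the corresponding principal minor \cite{Ly}. In particular
$\sum_{I\ni j,k}p_I=w_jw_k\sin^2\alpha_{jk}$ for $j\ne k$.

Let $p_I>0$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of the Gram matrix of
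$(u_j)_{j\in I}$. Their sum is $n$. For all $\lambda>0$ we have
$\lambda^{-1/2}\exp((\lambda-1)/2)\ge1+c(\lambda-1)^2$. Hence
\[
\frac1{|\det u_I|}\ge1+c\sum_i(\lambda_i-1)^2=1+c\sum_{j,k\in I,\,j\ne k}\cos^2\alpha_{jk}.
\]
Multiply by $p_I$ and add. The left side becomes $2^{-n}\vol Z_0$, so
\begin{equation}\label{energy}
\sum_jw_jE_j\le C\ep .
\end{equation}

\emph{Step 2.} For $\beta\in\{\pi/16,\pi/8\}$ let $N(j,\beta)=\{k:\alpha_{jk}\le\beta\}$.
Write $w(N)=\sum_{k\in N}w_k$. By the definition of $E_j$,
\begin{equation}\label{cap}
\sum_{k\in N(j,\beta)}w_k\sin^2\alpha_{jk}+\sum_{k\notin N(j,\beta)}w_k\cos^2\alpha_{jk}
\le CE_j,
\end{equation}
and hence $|w(N(j,\beta))-1|\le CE_j$. Call $j$ \emph{good} if $E_j\le c_1$, where $c_1$
is a small absolute constant. For good $j$ we have $w(N(j,\beta))\ge1/2$. Two good indices
cannot satisfy $\pi/8<\alpha_{jj'}\le\pi/4$. Indeed, all $k\in N(j',\pi/16)$ would then
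have $\pi/16\le\alpha_{jk}\le5\pi/16$, which forces $E_j>c_1$ if $c_1$ is small enough.

Choose good indices $j_1,\dots,j_m$ successively, and put $N_i=N(j_i,\pi/8)$ and
$m_i=w(N_i)$. At each step take a good index with the least $E_j$ outside the earlier sets
$N_i$. Stop when all good indices are covered. The chosen lines make angles greater than
$\pi/4$ with each other, so the sets $N_i$ are disjoint. Consequently $E_k\ge E_{j_i}$ for
all $k\in N_i$. By \eqref{energy},
\[
\sum_iE_{j_i}\le C\ep,\qquad\sum_i|m_i-1|\le C\ep,
\]
and the uncovered indices have total weight at most $C\ep$. Since $\sum_kw_k=n$, we get
$|m-n|\le C\ep<1$. So $m=n$.

\emph{Step 3.} Change signs so that $\langle u_k,u_{j_i}\rangle>0$ for $k\in N_i$. Let
$q$ be the matrix with columns $q_i=\sum_{k\in N_i}w_ku_k$. By \eqref{cap},
$m_i-CE_{j_i}\le|q_i|\le m_i$. By the Cauchy--Schwarz inequality the operator
$\Id-\sum_im_i^{-1}q_i\otimes q_i$ is positive semidefinite. Its trace is at most
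$n-\sum_i(2|q_i|-m_i)\le C\ep$. As $\sum_i|m_i-1|\le C\ep$, the operator
$qq^*=\sum_iq_i\otimes q_i$ is within $C\ep$ of $\Id$ in the trace norm. So $q$ is within
$C\ep$ of an orthogonal operator, and $|\det q|\ge1-C\ep$. Lemma \ref{group} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
We may replace $A$ by any ball between $A$ and $(1+\gamma)A$, with $\gamma$ much smaller
than $\ep/n$, at the cost of doubling $\ep$. Thus we may assume that $A$ contains the
zonotope $Z$ of a decomposition $(y_j,f_j)$, and that $A$ is a zonotope if the original
body was a zonoid. Put $Z'=A$ in the latter case, and $Z'=Z$ otherwise. Write
$Z'=\sum_j[-y_j',y_j']$ with $y_j'\ne0$. For every operator $S$,
\begin{equation}\label{trace}
\tr S=\sum_jf_j(Sy_j)\le\sum_j|Sy_j|\le\sum_j|Sy'_j| .
\end{equation}
The last inequality compares the mean widths of $SZ\subset SZ'$.

By the theorem of Lewis \cite{Le}, there are a positive definite operator $\Lambda$, unit
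vectors $u_j$ and numbers $w_j>0$ such that $y_j'=w_j\Lambda u_j$ and
$\sum_jw_ju_j\otimes u_j=\Id$. Taking $S=\Lambda^{-1}$ in \eqref{trace} we get
$\tr\Lambda^{-1}\le n$, so $\det\Lambda\ge1$. Hence $Z_0=\Lambda^{-1}Z'$ satisfies the
hypothesis of Lemma \ref{iso}. It is the zonotope of the decomposition $(w_ju_j,u_j)$, so
$\vol Z_0\ge2^n$ and $\det\Lambda\le1+\ep$. The eigenvalues $\nu_i$ of $\Lambda^{-1}$
therefore satisfy
\[
\sum_i(\nu_i-1-\log\nu_i)\le\log\det\Lambda\le\ep .
\]
It follows that $\Lambda$ is within Hilbert--Schmidt distance $C\sqrt\ep$ of $\Id$.

Put $L=\Lambda q$, with $q$ from Lemma \ref{iso}. Then $L$ is as required, and
$Q\subset Z'\subset(1+C\ep)Q$. This proves the assertion about zonoids. In general
$\vol Q\ge2^n|\det q|\ge(1-C\ep)2^n$, and Proposition \ref{elem}(a) gives
$A\subset(1+Cn\ep)Q$.
\end{proof}

\begin{remark}
The three estimates of Theorem \ref{euclid} have the right order. A rhombus with angle
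$\pi/2-\alpha$ circumscribed about the disc has area $4/\cos\alpha$, and its Hausdorff
distance from squares is of order $\alpha$. So $\sqrt\ep$ cannot be improved.

For the other two estimates let $n\ge2$, $0<t\le1$, and let $H$ be the hexagon
$\conv([-1,1]^2,\pm(1+t)e_1)$. The space with ball $H$ is isometric to the kernel of
$\phi=(s,1,1)$ in $l_\infty^3$, where $s=2t/(1+t)\in[t,1]$. A projection onto this kernel
has the form $x\mapsto x-\phi(x)z$ with $\phi(z)=1$. If its norm is $\lambda$, then
$\lambda-1\ge|z_i|(2+s-2\phi_i)$ for each $i$. Hence
$1\le s|z_1|+|z_2|+|z_3|\le3(\lambda-1)/s$, and the projection constant of the space is at
least $1+t/3$. The bodies
\[
H\times[-1,1]^{n-2}\qquad\text{and}\qquad\conv([-1,1]^n,\pm(1+t)e_1)
\]
contain the cube, so they are sufficient enlargements for $l_2^n$. Their volumes are
$(1+t/2)2^n$ and $(1+t/n)2^n$, and the first is a zonotope. Each is the ball of a space in
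which the hexagonal space is $1$-complemented. So both are at distance at least $1+t/3$
from the cube.
\end{remark}

\end{document}
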